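\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UM}{\mathrm{Um}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\res}{\mathrm{res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Unimodular graphs without Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 05C25, 11T24}

\begin{abstract}
Nica found the spectra of two families of unimodular graphs over a finite valuation ring. His proof rests on the absolute values of Eisenstein sums, which he extracted from Gauss sums. We obtain both spectra at once by counting the solutions of a single linear equation, with no characters and no ring extensions. The absolute values of the Eisenstein sums follow as a consequence. The argument also gives the multiplicities, and it applies in even residue characteristic.
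\end{abstract}
\maketitle

\section{Introduction}

\subsection{Unimodular graphs over finite fields}
How large must two sets of vectors be, if we want to find a vector in each so that their dot product has a prescribed value? Questions of this kind arise in the study of sum-product phenomena \cite{HIKR}, and they can be answered by bounding the eigenvalues of the graphs defined by the equations $a\cdot b=1$ and $a\cdot b=0$.

Over a field with $q$ elements, these eigenvalues are easy to find. Take two non-zero vectors $a$ and $b$ of length $n$. If $b$ is off the line spanned by $a$, then the system $a\cdot x=b\cdot x=1$ has $q^{n-2}$ solutions, whatever $b$ may be. A constant has no effect when summed against a function of mean zero. On such functions, therefore, the square of the adjacency operator only involves the values taken along one line. Our purpose is to show that this observation, suitably phrased, remains valid over finite valuation rings.

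\subsection{Unimodular graphs over finite valuation rings}
Let $R$ be a finite valuation ring, that is, a finite commutative local ring whose ideals are principal. The model example is $\Z/(p^\ell)$. We write $(\pi)$ for the maximal ideal, $q$ for the size of $R/(\pi)$, and $\ell$ for the least positive integer such that $\pi^\ell=0$. Fix $n\geq 2$, and let
\[
V=R^n\setminus \pi R^n
\]
be the set of \emph{unimodular} vectors, those with at least one unit entry.

\begin{defn}
The bipartite graph $\UM(R^n)$ has a copy of $V$ on each side, and its edges are the pairs $(a,b)$ with $a\cdot b=1$. For $n\geq 3$, the bipartite graph $\UM_0(R^n)$ has a copy of $V/R^\times$ on each side, and its edges are the pairs $([a],[b])$ with $a\cdot b=0$.
\end{defn}

We give a new proof of the following theorem of Nica \cite[Thm.1.8]{Nica}. For the multiplicities, see Remark~\ref{rem: mult}.

\begin{thm}\label{thm: spectra}
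Let $q$ be odd, and let $k$ range over $1,\dots,\ell$.
\begin{itemize}
\item[i)] The adjacency spectrum of $\UM(R^n)$ consists of
\[
\pm\, q^{(n-1)\ell},\qquad \pm\, q^{(n-1)\ell-n/2},\qquad \pm\, q^{(n-1)(\ell-k/2)},
\]
together with $0$ if $\ell\geq 2$.
\item[ii)] The adjacency spectrum of $\UM_0(R^n)$ consists of
\[
\pm\, q^{(n-2)(\ell-1)}\,\frac{q^{n-1}-1}{q-1},\qquad \pm\, q^{(n-2)(\ell-k/2)}.
\]
\end{itemize}
The same is true for even $q$, except that the value $k=1$ is omitted from \textup{i)} when $q=2$.
\end{thm}

For combinatorial applications, see \cite{Nica} and Pham--Vinh \cite{PV}. The proof in \cite{Nica}, where $q$ is assumed odd, realizes the two graphs on the units of an unramified extension of $R$, so that the eigenvalues become absolute values of Eisenstein sums. These are found by first determining the absolute values of Gauss sums over valuation rings, and then solving a system of linear relations among $\ell+1$ sums of Eisenstein type. Nica mentions the combinatorial approach over fields, for which see Alon \cite{Alon}, and leaves open whether it carries over to rings.

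For $\UM_0(R^n)$, the incidence graph of free lines and free hyperplanes, other proofs have appeared since. Kaufman and Parzanchevski \cite{KP} treat $n=3$. Lavi and Parzanchevski \cite[Thm.5.1]{LP} treat free lines against free submodules of any given rank, by a combinatorial study of the squared adjacency matrix. Lavi \cite{Lavi} handles any two ranks, using representations of $\mathrm{GL}_n(R)$. These results concern inclusions of submodules; they go beyond part ii), but do not address part i).

Like \cite{Alon, LP}, we square the adjacency operator. The simplification is that we never have to diagonalize the resulting matrix. After passing to a quotient ring, we may assume that our function has mean zero on every coset of $\pi^{\ell-1}R^n$. As every non-zero ideal contains $\pi^{\ell-1}$, the number of solutions to $a\cdot x=b\cdot x=r$ agrees, for $b$ off the line $Ra$, with a function of $b$ that is constant on those cosets. So only the line contributes, exactly as over a field. The outcome is Theorem~\ref{thm: square}, whose proof covers $r=0$ and $r=1$ simultaneously.

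Sorting functions by congruence level is a standard device, familiar from conductors of characters and from the representation theory of $\mathrm{GL}_n(R)$, cf. \cite{BO, Lavi}. Over a field, the reduction to a line also occurs in a Fourier analytic computation of Hart, Iosevich, Koh, and Rudnev \cite{HIKR}, presented in operator form in \cite[Thm.2.3]{King}. One may view Theorem~\ref{thm: square} as a finite relative of Radon inversion over local fields \cite{Wang}. None of these results is used below.

\subsection{Eisenstein sums}
The technical core of \cite{Nica} is the formula for the absolute values of Eisenstein sums \cite[Thm.5.2]{Nica}, which is also used there for isoperimetric constants and for Platonic graphs. We recover it in full, as Theorem~\ref{thm: eisenstein}, by applying Theorem~\ref{thm: square} to a multiplicative character. Thus the original order of deduction is reversed: the graphs come first, and the character sums follow.

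\section{Preliminaries on finite valuation rings}

\subsection{Ideals and hyperplanes}
The ideals of $R$ are the $(\pi^j)$ for $0\leq j\leq \ell$, and $|(\pi^j)|=q^{\ell-j}$. In particular $|R^\times|=(1-q^{-1})\,q^\ell$. For $1\leq k\leq \ell$, the quotient $R/(\pi^k)$ is a finite valuation ring with parameters $q$ and $k$. The subgroup $1+(\pi^j)$ of $R^\times$ is understood to be all of $R^\times$ when $j=0$.

Functions on $V$ are complex-valued, carry the usual inner product, and are always \emph{extended by zero} to $R^n$. For $r\in R$, define
\[
A_rf(x)=\sum_{b\in R^n:\; b\cdot x=r} f(b)\qquad (x\in V).
\]
The matrix of $A_r$ is real and symmetric. Since $x$ has a unit entry, the hyperplane $b\cdot x=r$ is freely parametrized by the $n-1$ coordinates of $b$ in the other positions. Hence it has $q^{(n-1)\ell}$ points. None of them is in $\pi R^n$ when $r=1$, and $q^{(n-1)(\ell-1)}$ of them are in $\pi R^n$ when $r=0$. So the constant function $\mathbf{1}$ on $V$ satisfies
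\begin{equation}\label{eq: constants}
A_1\mathbf{1}=q^{(n-1)\ell}\,\mathbf{1},\qquad A_0\mathbf{1}=\big(q^{(n-1)\ell}-q^{(n-1)(\ell-1)}\big)\,\mathbf{1}.
\end{equation}

\subsection{Levels}
For $0\leq k\leq \ell$, let $U_k$ be the space of functions on $V$ that depend only on the class modulo $\pi^kR^n$. Thus $U_0$ consists of the constants, and $U_\ell$ of all functions. For $k\geq 1$, let $W_k$ be the orthogonal complement of $U_{k-1}$ in $U_k$. Explicitly, a function in $U_k$ belongs to $W_k$ when it sums to zero over each coset of $\pi^{k-1}R^n$. We have
\[
U_\ell=U_0\oplus W_1\oplus\dots\oplus W_\ell.
\]

\begin{lem}\label{lem: reduction}
Let $1\leq k\leq \ell$, and use a bar for the objects associated to $\bar R=R/(\pi^k)$. When $U_k$ is identified with the space of functions on $\bar V$, the operator $A_r$ acts on $U_k$ as $q^{(n-1)(\ell-k)}\bar A_{\bar r}$.
\end{lem}

\begin{proof}
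Let $x\in V$. The hyperplanes $b\cdot x=r$ and $\bar b\cdot \bar x=\bar r$ are freely parametrized by the same $n-1$ coordinates. So each point of the latter has $q^{(n-1)(\ell-k)}$ lifts to the former.
\end{proof}

Scaling the argument by a unit is a unitary operator which preserves each $U_j$, and hence each $W_j$. It follows that, for $1\leq k\leq \ell$, the average
\[
P_kf(a)=\frac{1}{|1+(\pi^{k-1})|}\sum_{t\in 1+(\pi^{k-1})} f(ta)
\]
is an orthogonal projection preserving these spaces. Note that $P_1$ averages over $R^\times$.

\begin{thm}\label{thm: square}
Let $f\in W_k$, where $1\leq k\leq \ell$. Then
\begin{align*}
A_1^2f&=q^{(n-1)(2\ell-k)}\,\big(f-\theta_k\,P_kf\big),\\
A_0^2f&=q^{(n-1)(2\ell-k)}\,(1-q^{-1})^2\,q^k\,P_1f,
\end{align*}
where $\theta_1=1-q^{-1}$, and $\theta_k=1$ for $k\geq 2$.
\end{thm}

We prove this in Section~\ref{sec: proof}, after drawing its two consequences.

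\section{Eigenvalues of unimodular graphs}

A bipartite graph whose reduced adjacency matrix $A$ is symmetric has eigenvalues $\pm\sqrt{\mu}$, where $\mu$ runs through the eigenvalues of $A^2$. For $\UM(R^n)$, we have $A=A_1$. As $R^\times$ acts freely on $V$, for $\UM_0(R^n)$ we have $A=A_0/|R^\times|$, restricted to the image of $P_1$. In both cases, \eqref{eq: constants} shows that $U_0$ contributes the first pair of eigenvalues listed in Theorem~\ref{thm: spectra}.

\begin{proof}[Proof of Theorem~\ref{thm: spectra}]
i) Split $W_k$ into the image $W_k^+$ and the kernel $W_k^-$ of $P_k$. By Theorem~\ref{thm: square}, $A_1^2$ acts as the scalar
\[
q^{(n-1)(2\ell-k)}\ \text{ on } W_k^-,\qquad q^{2(n-1)\ell-n}\ \text{ on } W_1^+,\qquad 0\ \text{ on } W_k^+ \text{ for } k\geq 2.
\]
It remains to see which of these spaces are non-zero. Put $m_k=\dim U_k$. Then $m_0=1$, while for $k\geq 1$ we have $m_k=q^{n(k-1)}(q^n-1)$, the number of unimodular vectors modulo $\pi^k$. The group $1+(\pi^{k-1})$ acts on these vectors with orbits of size $h_k$, where $h_1=q-1$ and $h_k=q$ for $k\geq 2$, and it fixes every function in $U_{k-1}$. Therefore
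\begin{equation}\label{eq: dims}
\dim W_k^-=m_k-m_k/h_k,\qquad \dim W_k^+=m_k/h_k-m_{k-1}.
\end{equation}
These numbers are positive, with the single exception of $\dim W_1^-$ when $q=2$.

ii) By Theorem~\ref{thm: square}, $(A_0/|R^\times|)^2$ acts on $P_1W_k$ as the scalar
\[
q^{(n-1)(2\ell-k)}\,q^{k-2\ell}=q^{(n-2)(2\ell-k)}.
\]
The dimension of $P_1W_k$ is $p_k-p_{k-1}$, where $p_k=\dim P_1U_k$. Now $p_0=1$, and
\[
p_k=\frac{m_k}{q^{k-1}(q-1)}=q^{(n-1)(k-1)}\,\frac{q^n-1}{q-1}\qquad (k\geq 1).
\]
This sequence is strictly increasing, so every $k$ occurs.
\end{proof}

\begin{rem}\label{rem: mult}
The proof also gives the multiplicities. In both graphs, the two trivial eigenvalues are simple. In $\UM_0(R^n)$, each of $\pm\, q^{(n-2)(\ell-k/2)}$ has multiplicity $p_k-p_{k-1}$. For $\UM(R^n)$, formula \eqref{eq: dims} yields the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
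\text{eigenvalue} & \text{multiplicity}\\ \hline
\pm\, q^{(n-1)\ell-n/2} & (q^n-q)/(q-1)\\
\pm\, q^{(n-1)(\ell-1/2)} & (q-2)(q^n-1)/(q-1)\\
\pm\, q^{(n-1)(\ell-k/2)},\quad 2\leq k\leq \ell\qquad & (q-1)(q^n-1)\,q^{n(k-1)-1}\\
0 & 2\,(q^{n-1}-1)(q^{n(\ell-1)}-1)
\end{array}
\]
When $n=2\leq \ell$, the eigenvalues in the first row coincide with those for $k=2$, and the multiplicities are to be added.
\end{rem}

\section{Eisenstein sums over finite valuation rings}

Let $S=R[X]/(g)$, where $g$ is monic of degree $n$ and irreducible modulo $\pi$. This is a standard extension in the sense of \cite{Nica}. For $s\in S$, let $\Tr(s)\in R$ be the trace of multiplication by $s$ on the free $R$-module $S$. Given a character $\chi$ of $S^\times$, put
\[
E_r(\chi)=\sum_{y\in S^\times:\; \Tr(y)=r}\chi(y)\qquad (r\in R).
\]
Then $E_1(\chi)$ is the Eisenstein sum of $\chi$, denoted $E(\chi)$ in \cite{Nica}, and $E_0(\chi)$ is the singular one. The valuation $\nu(\chi)$ is the least $k$ such that $\chi$ is trivial on $1+\pi^kS$, where $1+\pi^0S$ means $S^\times$. The restriction $\chi_\res$ of $\chi$ to $R^\times$ has its own valuation, defined by the subgroups $1+(\pi^k)$, and $\nu(\chi_\res)\leq \nu(\chi)$.

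\begin{thm}\label{thm: eisenstein}
Let $\nu(\chi)=k\geq 1$. Then
\begin{align*}
|E_1(\chi)|&=
\begin{cases}
q^{(n-1)(\ell-k/2)} & \text{if } \nu(\chi_\res)=k,\\
q^{(n-1)\ell-n/2} & \text{if } \nu(\chi_\res)=0 \text{ and } k=1,\\
0 & \text{otherwise,}
\end{cases}\\
|E_0(\chi)|&=
\begin{cases}
(1-q^{-1})\,q^{(n-1)\ell-(n/2-1)k} & \text{if } \nu(\chi_\res)=0,\\
0 & \text{otherwise.}
\end{cases}
\end{align*}
If $\nu(\chi_\res)=0$ and $k=1$, then moreover $E_0(\chi)=-(q-1)\,E_1(\chi)$.
\end{thm}

\begin{proof}
Identify $S$ with $R^n$ by means of the basis $1,X,\dots,X^{n-1}$. As $S/\pi S$ is a field and $\pi$ is nilpotent, $S^\times$ is identified with $V$. We have $\Tr(xy)=y\cdot Bx$ for some matrix $B$ over $R$. Modulo $\pi$, this is the matrix of the trace form of an extension of finite fields, which is non-degenerate. So $B$ is invertible, and it permutes $V$. For $x\in S^\times$,
\begin{equation}\label{eq: character}
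A_r\chi(Bx)=\sum_{y\in S^\times:\; \Tr(xy)=r}\chi(y)=\overline{\chi(x)}\,E_r(\chi).
\end{equation}
Consequently,
\begin{equation}\label{eq: rayleigh}
|E_r(\chi)|^2=\frac{\|A_r\chi\|^2}{\|\chi\|^2}=\frac{\langle A_r^2\chi,\chi\rangle}{\langle\chi,\chi\rangle}.
\end{equation}
The congruence classes modulo $\pi^j$ in $S^\times$ are the cosets of $1+\pi^jS$. Since $\chi$ is trivial on $1+\pi^kS$ but not on $1+\pi^{k-1}S$, it lies in $W_k$. Furthermore, $P_j\chi=\chi$ if $\nu(\chi_\res)<j$, and $P_j\chi=0$ otherwise. Substituting Theorem~\ref{thm: square} into \eqref{eq: rayleigh} gives the stated absolute values.

Finally, let $k=1$ and let $\chi_\res$ be trivial. By \eqref{eq: character} and Lemma~\ref{lem: reduction}, $E_r(\chi)$ depends only on $r$ modulo $\pi$. If $r$ is a unit, then $E_r(\chi)=\chi(r)E_1(\chi)=E_1(\chi)$. Hence
\[
0=\sum_{y\in S^\times}\chi(y)=\sum_{r\in R}E_r(\chi)=q^{\ell-1}\big(E_0(\chi)+(q-1)\,E_1(\chi)\big).\qedhere
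\]
\end{proof}

\section{Proof of Theorem~\ref{thm: square}}\label{sec: proof}

We may assume that $k=\ell$. Indeed, passing from $R$ to $R/(\pi^k)$ identifies $W_k$ with the top level, and it does not alter the action of $P_1$ or $P_k$ on this space. By Lemma~\ref{lem: reduction}, it divides $A_r^2$ by $q^{2(n-1)(\ell-k)}$, which is also its effect on the factor $q^{(n-1)(2\ell-k)}$.

So let $f\in W_\ell$, and put $J=(\pi^{\ell-1})$. This ideal has $q$ elements, and it is contained in every non-zero ideal. Call a function $w$ on $R^n$ \emph{periodic} if it is constant on the cosets of $\pi^{\ell-1}R^n$. Our assumption on $f$ means that
\begin{equation}\label{eq: periodic}
\sum_{b\in R^n} w(b)f(b)=0\qquad\text{whenever $w$ is periodic.}
\end{equation}

Fix $r\in R$ and $a\in V$. By definition,
\[
A_r^2f(a)=\sum_{x\in V:\; a\cdot x=r}\ \ \sum_{b\in R^n:\; b\cdot x=r}f(b).
\]
If $x\in\pi R^n$, then $b\cdot x$ is periodic in $b$, and the inner sum is zero by \eqref{eq: periodic}. We may thus let $x$ range over all of $R^n$, obtaining
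\[
A_r^2f(a)=\sum_{b\in R^n}N(b)f(b),\qquad N(b)=\big|\{x\in R^n: a\cdot x=b\cdot x=r\}\big|.
\]

Say $a_1$ is a unit. Then $b=ta+(0,c)$ for unique $t\in R$ and $c\in R^{n-1}$, both depending linearly on $b$. The solutions of $a\cdot x=r$ are freely parametrized by $y=(x_2,\dots,x_n)$, and the condition $b\cdot x=r$ becomes
\[
c\cdot y=r-rt.
\]
The linear map $y\mapsto c\cdot y$ sends $R^{n-1}$ onto the ideal $I_c$ generated by the entries of $c$. Writing $\delta_I$ for the indicator function of an ideal $I$ divided by $|I|$, we get
\[
N(b)=q^{(n-1)\ell}\,\delta_{I_c}(r-rt).
\]
Now compare $N$ with
\[
w(b)=q^{(n-1)\ell}\,\delta_{I_c+J}(r-rt).
\]
The function $w$ is periodic: changing $t$ and the entries of $c$ by elements of $J$ affects neither the ideal $I_c+J$ nor the class of $r-rt$ modulo that ideal. Moreover, $w(b)=N(b)$ whenever $c\neq 0$, for then $I_c\supseteq J$. By \eqref{eq: periodic} we may replace $N$ by $N-w$, and this leaves only the terms with $c=0$:
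\begin{equation}\label{eq: line}
A_r^2f(a)=q^{(n-1)\ell}\sum_{t\in R}\big(\delta_{(0)}-\delta_J\big)(r-rt)\,f(ta).
\end{equation}

It remains to specialize \eqref{eq: line}, keeping in mind that $f(ta)=0$ unless $t$ is a unit. For $r=1$, the sum is
\[
f(a)-q^{-1}\sum_{t\equiv 1 \bmod J}f(ta)=f(a)-\theta_\ell\,P_\ell f(a),
\]
because the number of units congruent to $1$ modulo $J$ is $q-1$ if $\ell=1$, and $q$ if $\ell\geq 2$. For $r=0$, the sum is
\[
(1-q^{-1})\sum_{t\in R^\times}f(ta)=(1-q^{-1})^2\,q^\ell\,P_1f(a).
\]
These are the two formulas of Theorem~\ref{thm: square} for $k=\ell$. \qed

\end{document}
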